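\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bigo}{\mathcal{O}}

\title{Sublinear-Space Distance Labeling with Fast Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the size $L$ of exact distance labels in sparse graphs depends on the time $T$ allowed for decoding. For graphs with $n$ nodes and average degree $\Delta$, the scheme of Gawrychowski, Kosowski and Uznański has labels of $\bigo(\frac nR\log R)$ bits and decoding time $\Delta^R$, for $R\le\log_\Delta n$. It therefore saves a factor of less than $\log T$ over linear-size labels.

We obtain the same label size with decoding time $\Delta^3R^{\bigo(\log R)}$. A second scheme covers longer decoding times. Together they give, for all $\Delta^{\bigo(1)}\le T\le n$, labels of size $n/2^{\Omega((\log T/\log\log T)^{1/3})}$. When $\log T\le(\log\log n)^2$, the size is $n/2^{\Omega(\sqrt{\log T})}$. The saving thus exceeds every power of $\log T$ along the whole tradeoff. The same two bounds hold for $2$-additive distance labeling in general graphs.
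\end{abstract}

\section{Introduction}

A distance labeling scheme gives each node of a graph a binary string, so that the distance $\delta(a,b)$ can be computed from the strings of $a$ and $b$ alone. Its two main parameters are the maximum label size $L$ and the decoding time $T$. For general undirected, unweighted graphs with $n$ nodes, $\Theta(n)$ bits are necessary and sufficient, and the decoding can take constant time~\cite{GPPR,AGHP}. Sparse graphs have labels of $o(n)$ bits~\cite{ADKP,GKU}, but these are slower to decode.

To our knowledge, the best published tradeoff between the two parameters is that of Gawrychowski, Kosowski and Uznański~\cite{GKU}. For average degree $\Delta$ and $T\le n$, it reads
\begin{equation}\label{eq:old}
L=\bigo(n\log\log_\Delta T/\log_\Delta T).
\end{equation}
In their scheme, node $a$ stores its distances to about $n/R$ nodes, called hubs. Every other node $b$ has a shortest path from $a$ which passes through a hub within its last $R$ steps. The decoder finds that hub by trying all nodes within $R$ steps of $b$, which takes time $\Delta^R$.

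In this paper we avoid the exhaustive search. A few more hubs let the decoder recognize that most partial paths cannot improve on what is already known about their endpoints. After these paths are discarded, only polynomially many in $R$ start or end at each node. We alternate this pruning with a step that doubles the length of the paths. The distances from $a$ are then produced by a process with $\bigo(\log R)$ rounds, in each of which a node consults $R^{\bigo(1)}$ other nodes.

The decoder replays the part of this process on which the answer at $b$ depends. For small $R$, the label of $b$ can hold all the edges involved. For large $R$ it cannot, because they depend on $a$ and may lie anywhere in the graph. In that case the label of $b$ holds a small random part of the graph. The label of $a$ holds linear combinations of the messages sent in the process, which allow the decoder to work inside that part only.

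\subsection{Related Work}

\paragraph{Distance Labelings.}
Gavoille et al.~\cite{GPPR} proved that sparse graphs require labels of $\Omega(\sqrt n)$ bits. Alstrup et al.~\cite{ADKP} gave the first sublinear upper bound, which was improved to~\eqref{eq:old} in~\cite{GKU}. The latter paper also considers $2$-additive labelings of general graphs, whose decoder may overestimate the distance by at most $2$. For these it proves $L=\bigo(n\log^2\log T/\log T)$. We reuse its equally spaced layers of hubs and its encoding of hub sets.

\paragraph{Hub Sets and Lower Bounds.}
Kosowski, Uznański and Viennot~\cite{KUV} showed that pure hub labelings of graphs of maximum degree $3$ may need $n/2^{\bigo(\sqrt{\log n})}$ hubs per node. They also related general distance labels to the Sum-Index problem. Neither result concerns decoding time. For time, the strong set disjointness conjecture of Goldstein et al.~\cite{GKLP} would imply $L=\widetilde\Omega(n/T^2)$ in sparse graphs.

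\paragraph{Origins of the Tools.}
Our pruning step uses a sampling argument of the kind found in~\cite{KKT,TZ}. Repeated squaring of truncated lists comes from parallel shortest path algorithms~\cite{Spencer}, and replaying a distributed process at one node from Parnas and Ron~\cite{PR}. Letting one party supply coded data and the other supply side information goes back to Pudlák, Rödl and Sgall~\cite{PRS}, and is the principle of coded caching~\cite{MN}. Our code adapts the interpolation argument by which Alman and Williams~\cite{AW} showed that the Walsh--Hadamard matrix is not rigid. To decode it quickly, we use Hellman's function inversion~\cite{Hellman} in Oechslin's variant~\cite{Oechslin}. Stronger and more general inversion results can be found in~\cite{FN,KK}.

\subsection{Our Results and Organization of the Paper}

Section~\ref{sec:prelim} fixes the conventions. Section~\ref{sec:exact} proves our main result.

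\begin{theorem}\label{thm:main}
There are absolute constants $\gamma,C>0$ such that the following holds for all $\Delta\ge2$ and $\Delta^C\le T\le n$. Graphs with $n$ nodes and average degree at most $\Delta$ have an exact distance labeling with decoding time $\bigo(T)$ and label size
\begin{enumerate}
\item[(i)] $\bigo\big(n/2^{\gamma\sqrt{\log T}}\big)$, if $\log T\le(\log\log n)^2$;
\item[(ii)] $\bigo\big(n/2^{\gamma(\log T/\log\log T)^{1/3}}\big)$, in all cases.
\end{enumerate}
\end{theorem}

For $T<\Delta^C$, the bound~\eqref{eq:old} is linear in $n$. So the theorem improves~\eqref{eq:old} wherever that bound is sublinear. The following table gives examples for constant $\Delta$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
label size & decoding time in~\cite{GKU} & decoding time here\\\hline
$\bigo(\frac nR\log R)$, for $R\le\log n$ & $2^{\Theta(R)}$ & $R^{\bigo(\log R)}$\\
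$\bigo(n\log\log n/\log n)$ & $n^{\Theta(1)}$ & $2^{\bigo((\log\log n)^2)}$\\
$\bigo(n/\log^k n)$, for fixed $k\ge1$ & size not attained & $2^{(\log\log n)^{3+o(1)}}$
\end{tabular}
\end{center}

In Section~\ref{sec:additive}, we obtain both bounds of Theorem~\ref{thm:main} for $2$-additive labeling of general graphs.

The natural goal beyond these results is a polynomial tradeoff $L=n/T^{\Omega(1)}$. We neither prove nor refute it. Our decoder falls short of it because saving a factor $D$ takes $\Theta(\log D)$ rounds, and each round multiplies the work by at least a power of $D$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and Conventions.}
We write $\log x$ for $\max(1,\log_2x)$. The decoder is a word RAM with $\Theta(\log n)$-bit words and random access to the two labels. We assume that $n$ is larger than a suitable constant. In a query $(a,b)$ we call $a$ the \emph{source} and $b$ the \emph{target}. Each label holds the parameters of the scheme, the identifier of its node, a \emph{source part} and a \emph{target part}.

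We allow edge costs $\omega(u,v)\in\{0,1\}$. Distances $\delta$ refer to these costs, while \emph{hops} count edges. We assume that the graph $G=(V,E)$ is connected. Otherwise we join its components by bridges, which raises the average degree by at most $2$, and record the original component in each label.

\paragraph{Potentials.}
The following notion lets us treat exact and additive labelings together. A \emph{potential} is a function $\phi\colon V\to\{0,\dots,2n\}$ such that $|\phi(u)-\phi(v)|\le\omega(u,v)$ on every edge. A set $S\subseteq V$ is a \emph{root set} of $\phi$ if
\[
\phi(v)=\min_{s\in S}\big(\phi(s)+\delta(s,v)\big)\qquad\text{for all }v\in V.
\]
A \emph{labeling for potentials} $(\phi_a)_{a\in V}$ is one in which $\phi_a(b)$ can be computed from the labels of $a$ and $b$. Exact distance labeling is the case $\phi_a=\delta(a,\cdot)$, with root set $\{a\}$.

\paragraph{Encoding Hub Tables.}
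The \emph{hub table} of a set $X\subseteq V$ stores $X$ and the values of $\phi$ on $X$. A \emph{lookup} of $v$ reports whether $v\in X$, and if so returns $\phi(v)$. A sorted array takes $\bigo(|X|\log n)$ bits and has lookup time $\bigo(\log n)$. For large $X$ we use the encoding of~\cite{GKU}, which builds on~\cite{AGHP}. For this purpose, the nodes are named $1,\dots,n$ in the preorder of a fixed spanning tree.

\begin{lemma}[cf.~\cite{GKU}]\label{lem:table}
If $x\ge1$ and $|X|\le n/x$, then the hub table of $X$ can be stored in $\bigo(\frac nx\log x+n/\log^3n)$ bits with constant lookup time.
\end{lemma}

\begin{proof}
Let $v_1,v_2,\dots$ be the nodes of $X$ in preorder. Following an Euler tour of the tree shows that $\sum_i|\phi(v_i)-\phi(v_{i-1})|\le2n$. We store $\phi(v_1)$ and three bit vectors. The first marks $X$. The other two list the positive and the negative parts of the differences, writing a number $k$ as $0^k1$. Each vector has at most $n/x$ ones and can be padded to length $3n$. By Pătraşcu~\cite{Patrascu}, a vector of length $N$ with $k$ ones can be stored in $\log\binom Nk+\bigo(N/\log^3N)$ bits with constant-time rank and select. A lookup takes a constant number of these operations.
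\end{proof}

\section{Exact Distance Labeling in Sparse Graphs}\label{sec:exact}

Until Section~\ref{sec:average}, the graph $G$ has maximum degree at most $\Delta$, where $\Delta\ge2$. We fix an integer $t\ge1$ and put
\[
D=2^t,\qquad K=D^2,\qquad B=2K^6,\qquad r=3t+1.
\]

\subsection{Pruning and Squaring}

Both of our decoders simulate the process described in the following lemma.

\begin{lemma}\label{lem:process}
Let $\phi$ be a potential with a root set of size $\bigo(n/D)$. There exist one hub table with $\bigo(n/D)$ nodes, $2t+2$ hub tables with at most $2n/K$ nodes each, and states $\sigma_j(v)$ for $v\in V$ and $0\le j\le r$, with the following properties.
\begin{enumerate}
\item The state $\sigma_j(v)$ has $\bigo(B)$ words. It names $v$ and at most $B$ other nodes, called the \emph{$j$-neighbors} of $v$. Being $j$-neighbors is a symmetric relation.
\item The state $\sigma_0(v)$ can be computed with $\bigo(\Delta^3)$ operations and lookups, given the adjacency lists of the nodes within two hops of $v$.
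\item For $j\ge1$, the state $\sigma_j(v)$ can be computed with $B^{\bigo(1)}$ operations and lookups, given the states $\sigma_{j-1}$ of $v$ and of its $(j-1)$-neighbors.
\item The state $\sigma_r(v)$ contains $\phi(v)$.
\item Every node is within $d_j$ hops of its $j$-neighbors in $G$, where $\sum_{j<r}d_j\le6D$.
\end{enumerate}
\end{lemma}

We prove the lemma in the remainder of this subsection. The process maintains a digraph $H$ on $V$, with arc costs $\omega$ and without loops or parallel arcs, and an estimate $e(v)\in\mathbb N\cup\{\infty\}$ for every node. At all times,
\begin{equation}\label{eq:sound}
e(v)\ge\phi(v)\ \text{ for every node},\qquad \phi(u)+\omega(u,v)\ge\phi(v)\ \text{ for every arc}.
\end{equation}
A node is \emph{exact}, and an arc is \emph{tight}, if its inequality in~\eqref{eq:sound} is an equality. The \emph{depth} of $(H,e)$ is the least $d$ such that every node can be reached from an exact node by a path of at most $d$ tight arcs.

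\paragraph{Initial Hubs.}
At the start, $H$ contains both orientations of every edge of $G$. Every node is reachable from the root set $S$ by tight arcs. Run a breadth-first search from $S$ along tight arcs, and group its levels by their residues modulo $D$. Let $S_0$ be the union of $S$ and the smallest of the $D$ groups, so that $|S_0|=\bigo(n/D)$. We store the hub table of $S_0$, and put $e=\phi$ on $S_0$ and $e=\infty$ elsewhere. The depth is then at most $D$.

\paragraph{Pruning.}
Given a set $A\subseteq V$, we prune $(H,e)$ in three steps.
\begin{enumerate}
\item For each $v$, let $e'(v)$ be the minimum of $e(v)$ and of $\phi(u)+\omega(u,v)$ over all arcs $(u,v)$ with $u\in A$.
\item Each node $u$ marks the $K^2$ outgoing arcs $(u,v)$ with the largest values of $e'(v)-\omega(u,v)$, or all of them if it has fewer. Ties are broken by names.
\item Let $Z$ be the set of nodes with more than $K^3$ marked incoming arcs. The new estimate $e''$ equals $\phi$ on $Z$ and $e'$ elsewhere. The new digraph consists of the marked arcs whose heads are not in $Z$.
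\end{enumerate}
These steps use the values of $\phi$ only on $A$ and on $Z$. We store the hub tables of these two sets.

\begin{lemma}\label{lem:prune}
Pruning preserves~\eqref{eq:sound}, and leaves out-degrees at most $K^2$ and in-degrees at most $K^3$. Moreover, $|Z|\le n/K$, and there is a set $A$ with $|A|\le2n/K$ for which the depth does not increase.
\end{lemma}

\begin{proof}
The first sentence is immediate. At most $nK^2$ arcs are marked, so $|Z|\le n/K$.

Call an arc $(u,v)$ \emph{useful} if $\phi(u)+\omega(u,v)<e'(v)$. First let $A=A_0$ contain every node independently with probability $1/K$. Sort the arcs entering a node $v$ by increasing $\phi(u)+\omega(u,v)$. The $i$-th arc can be useful only if none of the first $i$ tails is in $A_0$. So the expected number of useful arcs entering $v$ is at most $\sum_{i\ge1}(1-1/K)^i\le K$. Let $A_1$ be the set of nodes with more than $K^2$ useful outgoing arcs. Its expected size is at most $n/K$, so some outcome has $|A_0|+|A_1|\le2n/K$.

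Now take $A=A_0\cup A_1$. Enlarging $A$ can only lower $e'$, and no arc leaving a node of $A$ is useful. Hence every node has at most $K^2$ useful outgoing arcs. An arc $(u,v)$ is useful exactly when $e'(v)-\omega(u,v)>\phi(u)$, so every useful arc is marked.

Consider a path of tight arcs that starts at an exact node before the pruning. Its first node remains exact. Take the suffix starting at the last node that is exact under $e''$. Every arc $(u,v)$ of the suffix has $e''(v)>\phi(v)$. Therefore $v\notin Z$ and $e'(v)=e''(v)>\phi(u)+\omega(u,v)$. The arc is useful and is kept, so the whole suffix survives.
\end{proof}

\paragraph{Squaring.}
To square $H$, we put an arc from $u$ to $v\ne u$ whenever $H$ has a path of one or two arcs from $u$ to $v$. Its cost is that of the cheapest such path. This preserves~\eqref{eq:sound}, and a path of one or two tight arcs yields a tight arc. So depth $d$ becomes depth at most $\lceil d/2\rceil$.

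\paragraph{The Rounds.}
We prune once, and then square and prune $t$ times, always choosing $A$ by Lemma~\ref{lem:prune}. This creates $2t+2$ hub tables. The final depth is at most $1$, so for every $v$,
\begin{equation}\label{eq:final}
\phi(v)=\min\Big(e(v),\ \min_{(u,v)\in H}\big(e(u)+\omega(u,v)\big)\Big).
\end{equation}

The state of a node consists of its name, its estimate, its incoming and outgoing arcs with their costs, and its marks. Its neighbors are the other endpoints of these arcs. After the first pruning, a node is never incident to more than $K^2+K^4+K^3+K^6\le B$ arcs. This gives property~1.

Let $\sigma_0$ be the states after the first pruning. The state $\sigma_0(v)$ depends on the marks made within one hop of $v$. These depend on the values of $e'$ within two hops, and each such value needs one adjacency list and $\bigo(\Delta)$ lookups. This gives property~2.

Each squaring takes one round, and each later pruning takes two. In the first of these two, a node computes $e'$ for itself and for its neighbors, and marks its arcs. In the second, it reads the marks of its neighbors, looks up itself and its neighbors in the table of $Z$, and performs step~3. One last round evaluates~\eqref{eq:final}. This makes $r$ rounds and gives properties~3 and~4.

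After $i$ squarings, the endpoints of an arc are within $2^i$ hops in $G$. The hop bounds of all rounds therefore add up to $\sum_{i=1}^t(2^{i-1}+2\cdot2^i)+2^t\le6D$. This gives property~5 and completes the proof of Lemma~\ref{lem:process}.\qed

\subsection{Bounded Maximum Degree: Short Decoding Times}

\begin{theorem}\label{thm:short}
Suppose that $\Delta^{16D}\le n$. Any potentials $(\phi_a)_{a\in V}$ with root sets of size $\bigo(n/D)$ have a labeling of size $\bigo(\frac nD\log D)$ and decoding time $\Delta^32^{\bigo(t^2)}$.
\end{theorem}

\paragraph{Definition of the Labeling.}
The source part of $a$ holds the hub tables given by Lemma~\ref{lem:process} for $\phi_a$, encoded by Lemma~\ref{lem:table}. The target part of $b$ holds the adjacency lists of all nodes within $7D$ hops of $b$. A list entry gives the name of the adjacent node, the cost of the edge, and a pointer to the list of that node if it is stored.

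\paragraph{Computing $\phi_a(b)$.}
The decoder computes $\sigma_r(b)$ recursively. To obtain $\sigma_j(v)$ for $j\ge1$, it first computes $\sigma_{j-1}(v)$. It then computes $\sigma_{j-1}(u)$ for each $(j-1)$-neighbor $u$ of $v$, and applies property~3. Pointers are carried along with names. By property~5, the recursion stays within $6D$ hops of $b$. Since $6D+2\le7D$, the lists needed to compute $\sigma_0$ are available.

\paragraph{Size of the Scheme.}
The target part takes $\bigo(\Delta^{7D+1}\log n)=\bigo(\sqrt n\log n)$ bits. The source part takes
\[
\bigo\Big(\frac nD\log D+t\cdot\frac n{D^2}\log D+t\cdot\frac n{\log^3n}\Big)
\]
bits. As $D\le\log n$, both are $\bigo(\frac nD\log D)$.

\paragraph{Complexity of the Decoding.}
The recursion has depth $r$ and branches at most $B+1$ ways. A leaf costs $\bigo(\Delta^3)$ and any other call costs $B^{\bigo(1)}$. The total is $\Delta^3B^{\bigo(r)}=\Delta^32^{\bigo(t^2)}$.\qed

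\subsection{Bounded Maximum Degree: Long Decoding Times}

For larger $D$, the nodes within $7D$ hops of the target may make up the whole graph. We now simulate the same process without storing them.

\begin{theorem}\label{thm:long}
There is an absolute constant $C_0$ such that the following holds if $D\ge\log^2n$ and $(\Delta2^{t^3})^{C_0}\le n$. Any potentials $(\phi_a)_{a\in V}$ with root sets of size $\bigo(n/D)$ have a labeling of size $\bigo(\frac nD\log n)$ and decoding time $\Delta^{\bigo(1)}2^{\bigo(t^3\log t)}$.
\end{theorem}

We will color the nodes at random with strings. The decoder will recurse only on nodes whose colors are close to that of the target. It will learn the state of any other node through the next lemma, which recovers a faraway value of a function from nearby values.

Let $\Sigma=(\mathbb F_2^\ell)^\kappa$ and $q=|\Sigma|$. The elements of $\Sigma$ are called \emph{colors}. A color has $\kappa$ blocks of $\ell$ bits, and the distance between two colors is the number of blocks in which they differ. Let $p$ be an odd prime with $\kappa<p=\bigo(\kappa)$.

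\begin{lemma}\label{lem:shift}
Let $1\le\rho\le\kappa$ be an integer, let $z\in\Sigma$, and let $f\colon\Sigma\to\mathbb F_p^W$. There is a list of at most $2q\exp(-\rho^2/(2\kappa))$ vectors of $\mathbb F_p^W$ with the following property. Given $z$, the list, and any $y\in\Sigma$, one can compute $f(y+z)$ in time $(qW)^{\bigo(1)}$ from at most $(3\kappa/\rho)^\rho$ values of $f$, all at colors within distance $\rho$ of $y$.
\end{lemma}

\begin{proof}
Since $p$ is odd, the characters $\psi_\xi(x)=(-1)^{\langle\xi,x\rangle}$, for $\xi\in\Sigma$, form a basis of the functions $\Sigma\to\mathbb F_p$. Write $f=\sum_\xi\hat f(\xi)\psi_\xi$ with $\hat f(\xi)\in\mathbb F_p^W$.

Let $I$ be the set of nonzero blocks of $z$. For $i\in I$, let $z_i\in\Sigma$ agree with $z$ on block $i$ and be zero elsewhere. Let $\nu(\xi)$ be the number of $i\in I$ with $\psi_\xi(z_i)=-1$. Then $\psi_\xi(z)=(-1)^{\nu(\xi)}$, and the operator
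\[
(Mf)(y)=\frac12\sum_{i\in I}\big(f(y)-f(y+z_i)\big)
\]
satisfies $M\psi_\xi=\nu(\xi)\psi_\xi$.

At most $\rho+1$ integers $k\in[0,\kappa]$ satisfy $|k-|I|/2|\le\rho/2$, and they are distinct modulo $p$. So some polynomial $P$ over $\mathbb F_p$ of degree at most $\rho$ equals $(-1)^k$ at all of them. Call $\xi$ \emph{atypical} if $|\nu(\xi)-|I|/2|>\rho/2$. Comparing the coefficients of each character gives
\begin{equation}\label{eq:shift}
f(y+z)=(P(M)f)(y)+\sum_{\xi\text{ atypical}}\Big((-1)^{\nu(\xi)}-P(\nu(\xi))\Big)\hat f(\xi)\psi_\xi(y).
\end{equation}
The list consists of $\hat f(\xi)$ for all atypical $\xi$, in lexicographic order. For a uniformly random $\xi$, the number $\nu(\xi)$ is a sum of $|I|\le\kappa$ independent fair bits. Hoeffding's inequality gives the bound on the length of the list.

The operator $P(M)$ is a linear combination of shifts by sums of at most $\rho$ of the $z_i$. There are at most $\sum_{k\le\rho}\binom\kappa k\le(3\kappa/\rho)^\rho$ such sums. All coefficients in~\eqref{eq:shift} can be computed from $z$ and $y$ in time $q^{\bigo(1)}$.
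\end{proof}

To evaluate $f$ in our application, the decoder must find the few nodes of a large set that have a neighbor of a given color. The following standard form of function inversion~\cite{Hellman,Oechslin} does this without scanning the set. We include a proof.

\begin{lemma}\label{lem:invert}
Let $\beta,\tau,N$ be positive integers and let $Y$ be a set, with $4\beta\tau\le N\le|Y|\le n$. Consider at most $n$ functions $g\colon[N]\to Y$, under each of which every value has at most $\beta$ preimages. One can store $\bigo(\beta\tau|Y|\log^2n)$ shared bits and $\bigo(\frac N\tau\log^2n)$ bits per function, so that any set $g^{-1}(y)$ can be listed with $\bigo(\beta\tau^2\log^2n)$ operations and evaluations of $g$.
\end{lemma}

\begin{proof}
Fix $s=\lfloor N/(4\beta\tau)\rfloor$ distinct starting values in $Y$. A \emph{trial} chooses independent random functions $\pi_1,\dots,\pi_\tau\colon Y\to[N]$. For a given $g$, each starting value $y_0$ defines a chain by $x_i=\pi_i(y_{i-1})$ and $y_i=g(x_i)$, for $1\le i\le\tau$. If no other chain has the same end $y_\tau$, we store the pair $(y_\tau,y_0)$ in a sorted array.

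Fix $x\in[N]$ and one chain. Its points $x_i$ are independent and uniform, so it contains $x$ with probability at least $\tau/(2N)$. Condition on this chain. Any other chain gets a fresh uniform point at each step, until it has the same value $y_i$ as the fixed chain. At each such step, it hits $x$ or merges with the fixed chain with probability at most $(1+\beta)/N$. Hence, with probability at least $1-2\beta s\tau/N\ge1/2$, no other chain contains $x$ or has the same end. The events that a given chain is stored and is the only one containing $x$ are disjoint. So $x$ lies on a stored chain with probability at least $s\tau/(4N)\ge1/(32\beta)$.

By a union bound, there are $\bigo(\beta\log n)$ trials such that, for every $g$, every $x$ lies on a stored chain of some trial. The functions $\pi_i$ of these trials are the shared bits. To list $g^{-1}(y)$, consider each trial and each position $i$. Continue a chain from $y_i=y$ to its end, and search for that end in the array. If it is present, replay the stored chain from its start and report its points $x$ with $g(x)=y$.
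\end{proof}

We now prove Theorem~\ref{thm:long}. For every source, fix the hub tables and the states given by Lemma~\ref{lem:process}.

\paragraph{Colors and Cells.}
Put $\rho=320rt$ and $\kappa=4r\rho=\Theta(t^3)$. Let $\ell\ge4$ be the least integer for which $q=2^{\ell\kappa}\ge\Delta^6D^2$. Then $B^6\le q\le\Delta^62^{\bigo(t^3)}$, so $q\le n^{1/4}$ if $C_0$ is large enough. Let $m=\lceil n/q^2\rceil$, so that $n\le mq^2\le2n$.

Give every node $v$ a color $\chi(v)\in\Sigma$ and an index $h(v)\in[m]$, all independent and uniform. From now on, these are written next to the name of $v$ wherever it appears. They have no influence on the process. The \emph{cell} $V_{x,i}$ is the set of nodes with color $x$ and index $i$. Put $\beta=24B^2$. We claim that with positive probability both of the following hold.
\begin{enumerate}
\item[(a)] Every cell has at most $6q$ nodes.
\item[(b)] For every source, every $j<r$, all $x,y\in\Sigma$ and every $i\in[m]$, at most $\beta$ ordered pairs $(u,v)$ of $j$-neighbors have $u\in V_{x,i}$ and $\chi(v)=y$.
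\end{enumerate}
A given cell violates (a) with probability at most $\binom n{6q}(mq)^{-6q}\le2^{-6q}$. For (b), there are at most $nB$ ordered pairs of $j$-neighbors, and each shares a node with at most $4B$ of them, counting itself. A violation therefore contains $6B$ node-disjoint pairs. For disjoint pairs the conditions are independent, and each has probability $1/(mq^2)\le1/n$. So a given instance of (b) fails with probability at most $\binom{nB}{6B}n^{-6B}\le2^{-6B}$. There are at most $n^3$ events in all, and $q,B\ge\log n$. This proves the claim, and we fix such colors and indices.

\paragraph{Packets and Ports.}
Fix a source, a number $j<r$ and an index $i$. For $x,z\in\Sigma$, the \emph{packet} $f_{j,i,z}(x)$ lists the states $\sigma_j(u)$ of those $u\in V_{x,i}$ that have a $j$-neighbor of color $x+z$, in order of names. By (b), it can be padded to a fixed length of $W=\bigo(B^3\log n)$ bits. We regard it as a vector in $\mathbb F_p^W$.

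A \emph{port} is a pair $(k,k')\in[6q]\times[B]$, so there are $N=6qB$ ports. For $x\in\Sigma$, let $g_{j,i,x}$ map the port $(k,k')$ to the color of the $k'$-th $j$-neighbor of the $k$-th node of $V_{x,i}$. If there is no such node or neighbor, the port is mapped to itself. The values lie in the disjoint union $Y$ of the colors and the ports. By (b), each value has at most $\beta$ preimages. The packet $f_{j,i,z}(x)$ consists of the states of exactly those nodes which own a port in $g_{j,i,x}^{-1}(x+z)$.

\paragraph{Definition of the Labeling.}
The source part of $a$ holds the following, for the potential $\phi_a$:
\begin{enumerate}
\item the hub tables, as sorted arrays;
\item the list of Lemma~\ref{lem:shift} for the shift $z$ and the function $f_{j,i,z}$, for all $j,i,z$;
\item the data of Lemma~\ref{lem:invert} for the $rmq\le n$ functions $g_{j,i,x}$, with $\tau=B^2$.
\end{enumerate}
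The target part of $b$ holds every cell $V_{x,i}$ whose color $x$ is within distance $\kappa/4$ of $\chi(b)$. With each node of such a cell, it holds the adjacency lists of the nodes within two hops. Records of the same kind are padded to equal length, and a table of $q$ pointers locates the stored colors. Thus every record can be addressed directly.

\paragraph{Computing $\phi_a(b)$.}
We describe a recursive procedure which computes $\sigma_j(v)$ whenever $\chi(v)$ is within distance $(r-j)\rho$ of $\chi(b)$. The call with $j=r$ and $v=b$ answers the query.

If $j=0$, then $\chi(v)$ is within distance $r\rho=\kappa/4$ of $\chi(b)$. The procedure finds $v$ in its cell and applies property~2 of Lemma~\ref{lem:process}.

If $j\ge1$, the procedure first computes $\sigma_{j-1}(v)$ recursively. It then obtains the state of each $(j-1)$-neighbor $u$ as follows. Let $y=\chi(v)$, $z=\chi(u)+y$ and $i=h(u)$. The node $u$ lies in $V_{y+z,i}$ and has a $(j-1)$-neighbor of color $y$. So its state appears in the packet $f_{j-1,i,z}(y+z)$. By Lemma~\ref{lem:shift}, this packet can be computed from at most $(12r)^\rho$ packets $f_{j-1,i,z}(x)$, where each $x$ is within distance $\rho$ of $y$.

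Each such $x$ is within distance $(r-j+1)\rho$ of $\chi(b)$. Hence the cell $V_{x,i}$ is stored, and the state $\sigma_{j-1}$ of any of its nodes can be computed by a recursive call. In particular, one call suffices to evaluate $g_{j-1,i,x}$ at a port. The procedure lists $g_{j-1,i,x}^{-1}(x+z)$ by Lemma~\ref{lem:invert}, computes the states of the nodes owning these ports, and assembles $f_{j-1,i,z}(x)$. Once it has the states of all neighbors of $v$, it applies property~3.

\paragraph{Size of the Scheme.}
The hub tables take $\bigo(\frac nD\log n)$ bits. We have $\rho^2/(2\kappa)=40t$ and $B^3=8D^{36}$. So the number of bits in item~2 is at most
\[
rmq\cdot2q\exp(-40t)\cdot\bigo(W\log p)=\bigo\big(n\cdot D^{-4}\cdot r\log\kappa\log n\big)=\bigo(n/D).
\]
In item~3, the number of shared bits is $\bigo(qB^5\log^2n)=\bigo(q^2)=\bigo(\sqrt n)$, and $\sqrt n\le n/D$. The number of remaining bits is
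\[
rmq\cdot\bigo\Big(\frac{qB}{B^2}\log^2n\Big)=\bigo\Big(\frac{nr\log^2n}B\Big)=\bigo(n/D).
\]
Since $\ell\ge4$, at most $2^\kappa2^{\ell\kappa/4}\le\sqrt q$ colors are within distance $\kappa/4$ of $\chi(b)$. By (a) and the choice of $q$, the target part takes
\[
\sqrt q\cdot m\cdot6q\cdot\bigo(\Delta^3\log n)=\bigo\Big(\frac{n\Delta^3\log n}{\sqrt q}\Big)=\bigo\Big(\frac nD\log n\Big)
\]
bits.

\paragraph{Complexity of the Decoding.}
A call does $q^{\bigo(1)}$ work of its own. It makes at most
\[
1+B\cdot(12r)^\rho\cdot\bigo(\beta\tau^2\log^2n)=2^{\bigo(t^2\log t)}
\]
recursive calls, and the recursion has depth $r=\bigo(t)$. The total time is $q^{\bigo(1)}2^{\bigo(t^3\log t)}=\Delta^{\bigo(1)}2^{\bigo(t^3\log t)}$.\qed

\subsection{Graphs of Bounded Average Degree}\label{sec:average}

Let $G$ have average degree at most $\Delta$, which we round up to an integer. We split its nodes as in~\cite{AGH,GKU}. A node $v$ becomes a path of $\lceil\deg(v)/\Delta\rceil$ copies joined by edges of cost $0$, and each copy takes at most $\Delta$ of the original edges. The new graph has between $n$ and $2n$ nodes and maximum degree at most $\Delta+2\le\Delta^2$. Distances are unchanged. A potential extends to the copies, and one copy of each root forms a root set. Each original node receives the label of one of its copies.

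\begin{corollary}
For $2\le R\le\log_\Delta n$, graphs of average degree at most $\Delta$ have an exact distance labeling of size $\bigo(\frac nR\log R)$ and decoding time $\Delta^3R^{\bigo(\log R)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:short} to the split graph, with $D=\Theta(R)$ a sufficiently small power of two. If $R$ is too small to allow $D\ge2$, store all distances using Lemma~\ref{lem:table} with $x=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in the split graph. Let $\varepsilon>0$ be a sufficiently small constant, and let $C$ be sufficiently large. If $T$ is bounded by a constant, we store all distances using Lemma~\ref{lem:table}. So we may assume that $T$ is large.

For (i), let $t=\lfloor\varepsilon\sqrt{\log T}\rfloor$. Then $D\le\sqrt{\log n}$ and $\log\Delta\le(\log\log n)^2$, so Theorem~\ref{thm:short} applies. It gives size $\bigo(nt/2^t)$ and time $\Delta^32^{\bigo(t^2)}=\bigo(T)$.

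For (ii), let $t_0=\lfloor\varepsilon(\log T/\log\log T)^{1/3}\rfloor$, so that $t_0^3\log t_0\le\varepsilon^3\log T$. Suppose first that $2^{t_0}\ge\log^2(2n)$. As $\Delta^C\le T\le n$, Theorem~\ref{thm:long} applies with $t=t_0$. It gives size $\bigo(n/2^{t_0/2})$ and time $\bigo(T)$. Otherwise, let $t=\lfloor t_0/4\rfloor$. Now $D=\bigo(\sqrt{\log n})$ and $\log\Delta\le\log T=(\log\log n)^{\bigo(1)}$, so Theorem~\ref{thm:short} applies. It gives size $\bigo(n/2^{t_0/5})$ and time $\bigo(T)$.
\end{proof}

\section{2-Additive Distance Labeling in General Graphs}\label{sec:additive}

Let $G$ be an arbitrary connected, unweighted graph. As in~\cite{GKU}, we handle its nodes of high degree by a dominating set, an idea from the additive spanners of Aingworth et al.~\cite{ACIM}. Here the dominating set serves as a root set.

\paragraph{The Sparse Subgraph.}
For $D=2^t$, call a node \emph{heavy} if its degree exceeds $D^2$. Sample each node with probability $1/D$, and add every heavy node that has no sampled neighbor. The expected size of the resulting set is at most $n/D+n\exp(-D)$. So there is a set $S$ of size $\bigo(n/D)$ such that every heavy node is in $S$ or adjacent to $S$.

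Let $G^*$ consist of a spanning tree of $G$, all edges with an endpoint that is not heavy, and one edge from each heavy node outside $S$ to a node of $S$. This graph is connected and has average degree $\bigo(D^2)$. Write $\delta^*$ for its distances, and define
\[
\phi_a(v)=\min_{s\in S\cup\{a\}}\big(\delta(a,s)+\delta^*(s,v)\big).
\]
Then $\phi_a$ is a potential on $G^*$ with root set $S\cup\{a\}$.

\paragraph{Accuracy of the Estimate.}
Since $G^*$ is a subgraph of $G$, we have $\phi_a(b)\ge\delta(a,b)$. Fix a shortest path from $a$ to $b$ in $G$. If it has no heavy node, then it lies in $G^*$, and $\phi_a(b)=\delta(a,b)$. Otherwise, let $v$ be its last heavy node, and let $s\in S$ be equal or adjacent to $v$ in $G^*$. The part of the path from $v$ to $b$ lies in $G^*$. Hence
\[
\phi_a(b)\le\big(\delta(a,v)+1\big)+\big(1+\delta(v,b)\big)=\delta(a,b)+2.
\]

\paragraph{Size and Decoding Time.}
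We split the nodes of $G^*$ and label it for the potentials $\phi_a$, choosing $t$ as in the proof of Theorem~\ref{thm:main}. The maximum degree is now $\Delta=\bigo(D^2)$. The condition $\Delta^{16D}\le n$ of Theorem~\ref{thm:short} holds whenever $D=\bigo(\sqrt{\log n})$. In the condition of Theorem~\ref{thm:long} and in both time bounds, the powers of $\Delta$ are $2^{\bigo(t)}$ and are absorbed by the other factor. We obtain the following.

\begin{theorem}
There is an absolute constant $\gamma>0$ such that, for all $T\le n$, general unweighted graphs have a $2$-additive distance labeling with decoding time $\bigo(T)$ and label size $\bigo\big(n/2^{\gamma(\log T/\log\log T)^{1/3}}\big)$. If $\log T\le(\log\log n)^2$, the label size is $\bigo\big(n/2^{\gamma\sqrt{\log T}}\big)$.\qed
\end{theorem}

\begin{thebibliography}{99}
\small

\bibitem{AGH} R.~Agarwal, P.~B. Godfrey, and S.~Har-Peled. Faster approximate distance queries and compact routing in sparse graphs. arXiv:1201.2703, 2012.

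\bibitem{ACIM} D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem{AW} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. In \emph{STOC}, 2017.

\bibitem{ADKP} S.~Alstrup, S.~Dahlgaard, M.~B.~T. Knudsen, and E.~Porat. Sublinear distance labeling. In \emph{ESA}, 2016.

\bibitem{AGHP} S.~Alstrup, C.~Gavoille, E.~B. Halvorsen, and H.~Petersen. Simpler, faster and shorter labels for distances in graphs. In \emph{SODA}, 2016.

\bibitem{FN} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 29(3), 1999.

\bibitem{GPPR} C.~Gavoille, D.~Peleg, S.~Pérennes, and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms}, 53(1), 2004.

\bibitem{GKU} P.~Gawrychowski, A.~Kosowski, and P.~Uznański. Sublinear-space distance labeling using hubs. In \emph{DISC}, 2016. arXiv:1507.06240.

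\bibitem{GKLP} I.~Goldstein, T.~Kopelowitz, M.~Lewenstein, and E.~Porat. Conditional lower bounds for space/time tradeoffs. In \emph{WADS}, 2017.

\bibitem{Hellman} M.~E. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inf. Theory}, 26(4), 1980.

\bibitem{KKT} D.~R. Karger, P.~N. Klein, and R.~E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM}, 42(2), 1995.

\bibitem{KUV} A.~Kosowski, P.~Uznański, and L.~Viennot. Hardness of exact distance queries in sparse graphs through hub labeling. In \emph{PODC}, 2019. arXiv:1902.07055.

\bibitem{KK} J.~Kuszmaul and W.~Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240, 2026.

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen. Fundamental limits of caching. \emph{IEEE Trans. Inf. Theory}, 60(5), 2014.

\bibitem{Oechslin} P.~Oechslin. Making a faster cryptanalytic time-memory trade-off. In \emph{CRYPTO}, 2003.

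\bibitem{PR} M.~Parnas and D.~Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. \emph{Theor. Comput. Sci.}, 381, 2007.

\bibitem{Patrascu} M.~Pătraşcu. Succincter. In \emph{FOCS}, 2008.

\bibitem{PRS} P.~Pudlák, V.~Rödl, and J.~Sgall. Boolean circuits, tensor ranks, and communication complexity. \emph{SIAM J. Comput.}, 26(3), 1997.

\bibitem{Spencer} T.~H. Spencer. Time-work tradeoffs for parallel algorithms. \emph{J. ACM}, 44(5), 1997.

\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.

\end{thebibliography}
\end{document}
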